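\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}

\begin{document}

\title[Multilinear fractional Schr\"odinger multipliers]{Carleson's problem for multilinear fractional Schr\"odinger multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study almost everywhere convergence, as $t\to0$, of the $m$-linear operators on $\R^n$ with symbol $\exp(it(|\xi_1|^2+\dots+|\xi_m|^2)^{\beta})$. For $m=2$, Choudhary, Jotsaroop, Shrivastava and Shuin proved convergence for data in $H^s$ with $s>2\beta$, and asked for the optimal regularity. We prove that $s>\frac{n}{2(n+1)}$ suffices for all $\beta>\frac12$, all $m$ and all $n$. Further, we show that the corresponding maximal inequality fails if $s<\max\{\frac14,\frac{n}{2(n+1)}-\frac1{2m}\}$. Thus, up to the endpoint, our exponent is optimal on the line for each $m$. In higher dimensions it is, for each $\beta>\frac12$, the smallest exponent that works for all $m$.
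\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Carleson's problem}
For $\beta>0$ the fractional Schr\"odinger group is given by
\[
U^{\beta}_tf(x)=\int_{\R^n}e^{it|\xi|^{2\beta}}\hat f(\xi)e^{2\pi ix\cdot\xi}\,d\xi .
\]
We write $U_t=U^1_t$ for the classical group, and we set
\[
s_n=\frac{n}{2(n+1)}.
\]
Carleson~\cite{C} asked for which $s$ one has $U_tf\to f$ a.e.\ for all $f\in H^s(\R^n)$. On the line the answer is $s\geq\frac14$, see \cite{C,DK}. For $n\geq2$, Bourgain~\cite{B} proved that $s\geq s_n$ is necessary. Du, Guth and Li~\cite{DGL} for $n=2$, and Du and Zhang~\cite{DZ} for $n\geq3$, proved that $s>s_n$ is sufficient. The endpoint is treated in the recent preprints~\cite{O}.

For general $\beta>\frac12$, Sj\"olin~\cite{Sj} showed that the answer on the line is again $s\geq\frac14$. In higher dimensions, after work of Miao, Yang and Zheng~\cite{MYZ}, convergence for $s>s_n$ was proved by Cho and Ko~\cite{CK1,CK2}. Bourgain's example depends on the arithmetic of the paraboloid, and it does not carry over to $U^\beta_t$ with $\beta\neq1$.

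\subsection{Bilinear fractional Schr\"odinger multiplier}
Choudhary, Jotsaroop, Shrivastava and Shuin~\cite{CJSS} introduced a bilinear version of Stein's square function. As one of its applications they considered the case $m=2$ of the operator
\[
\T^{\beta}_t(f_1,\dots,f_m)(x)=\int_{\R^{mn}}e^{it(|\xi_1|^2+\dots+|\xi_m|^2)^{\beta}}\prod_{j=1}^m\hat f_j(\xi_j)e^{2\pi ix\cdot\xi_j}\,d\xi_1\cdots d\xi_m .
\]
This is the fractional Schr\"odinger evolution of $f_1\otimes\dots\otimes f_m$ in $\R^{mn}$, restricted to the diagonal. On the $L^2$ scale, and in our notation, their result is as follows.

\begin{theorem}\cite[Section 2.3]{CJSS}\label{old}
Let $\beta>0$ and $s>2\beta$. Then
\begin{equation}\label{global}
\Big\|\sup_{0<t<1}|\T^\beta_t(f,g)|\Big\|_{L^1(\R^n)}\lesssim\|f\|_{H^s}\|g\|_{H^s},
\end{equation}
and $\T_t^\beta(f,g)\to fg$ a.e.\ as $t\to0$ for all $f,g\in H^s(\R^n)$.
\end{theorem}

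They observed that for $\beta=1$ the operator factorises, so that convergence for $s>s_n$ follows from the linear theory. They left the optimal regularity for $\beta\neq1$ as an open problem. We are not aware of any later progress on it.

\subsection{The multilinear maximal inequality}
Convergence is governed by the local estimate
\begin{equation}\label{local}
\Big\|\sup_{0<t<1}|\T^\beta_t(f_1,\dots,f_m)|\Big\|_{L^{2/m}(B)}\lesssim\prod_{j=1}^m\|f_j\|_{H^s},
\end{equation}
where $B$ is a unit ball. We aim to find the values of $s$ for which it holds.

When $\beta\neq1$ the inputs interact. Suppose that $f_1$ has frequency $N$ and $f_2$ has frequency $L\leq N$. Then the part of the phase which couples them has size $tN^{2\beta-2}L^2$. This can be large even when $L=1$, so $f_2$ cannot be treated as a constant. We show that the coupling can be exchanged for an average of $|U_t^\beta f_1|^2$ over a time window. The fractal $L^2$ estimate of Du and Zhang gives a better bound for such averages than for the maximal function itself, and for $n\geq2$ the saving is large enough. On the line it is too small, and we use a different argument.

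Throughout, $A\lesssim A'$ means $A\le CA'$, where $C$ may depend on $n,m,\beta,s$ and on a small parameter $\epsilon>0$. We put
\[
\mathbb A_N=\{\xi: C_0^{-1}N\leq|\xi|\leq C_0N\},
\]
where $C_0\geq2$ is any fixed constant, on which the implicit constants may also depend. Estimates are stated for Schwartz functions.

\subsection*{Organization of the paper}
The results are stated in Section~\ref{sec:main}. Section~\ref{sec:tools} contains a pointwise bound for $\T^\beta_t$ and the linear estimates that we need. In Section~\ref{sec:proof} we prove Theorem~\ref{main} for $n\geq2$, and Theorem~\ref{thm:global}. The case $n=1$ of Theorem~\ref{main} occupies Section~\ref{sec:dim1}, and Section~\ref{sec:nec} deals with necessary conditions. A localisation lemma is proved in the Appendix.

\section{Results}\label{sec:main}

\subsection{Almost everywhere convergence}
The following is our main result.

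\begin{theorem}\label{main}
Let $n\geq1$, $m\geq2$, $\beta>\frac12$ and $s>s_n$. Then \eqref{local} holds, even with the supremum taken over all $t>0$. Consequently, for all $f_1,\dots,f_m\in H^s(\R^n)$,
\[
\lim_{t\to0^+}\T^\beta_t(f_1,\dots,f_m)(x)=f_1(x)\cdots f_m(x)\quad\text{for a.e. }x\in\R^n .
\]
\end{theorem}

Here the operator is extended from Schwartz functions to $H^s$ by continuity, using \eqref{local}. The required regularity is always below $\frac12$ and does not depend on $\beta$. In Theorem~\ref{old} it exceeds $1$ for $\beta>\frac12$ and grows with $\beta$.

\subsection{Necessary conditions}
Bourgain's example does transfer to the multilinear operators, for every $\beta>\frac12$, at the cost of $\frac1{2m}$ derivatives.

\begin{proposition}\label{prop:nec}
Let $n\geq1$, $m\geq2$ and $\beta>\frac12$. If \eqref{local} holds, then
\[
s\geq\max\Big\{\frac14,\ s_n-\frac1{2m}\Big\}.
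\]
\end{proposition}

Let $\sigma(m,n,\beta)$ be the infimum of those $s$ for which \eqref{local} holds. Theorem~\ref{main} and Proposition~\ref{prop:nec} combine as follows.

\begin{corollary}\label{cor}
Let $\beta>\frac12$. Then $\sigma(m,1,\beta)=\frac14$ for every $m\geq2$. For every $n\geq 1$,
\[
\frac{n}{2(n+1)}-\frac1{2m}\leq\sigma(m,n,\beta)\leq\frac{n}{2(n+1)} .
\]
In particular $\sup_m\sigma(m,n,\beta)=\frac{n}{2(n+1)}$.
\end{corollary}

\subsection{Global estimates}
The same method at least halves the regularity needed in \eqref{global}.

\begin{theorem}\label{thm:global}
Let $\beta>0$, $\beta\neq1$. Then \eqref{global} holds in each of the following cases.
\begin{enumerate}
\item $n\geq1$ and $s>\beta$.
\item $n\geq2$, $\frac12<\beta<1$ and $s>\frac{\beta n}{n+1}$.
\end{enumerate}
For $\beta=\frac12$ the estimate fails when $s<\frac12$, so the first case is then sharp up to the endpoint.
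\end{theorem}

\begin{remark}
These results do not settle the problem of \cite{CJSS} completely. For fixed $m$, with $n\geq2$ and $\beta\neq1$, Corollary~\ref{cor} leaves a gap of size at most $\frac1{2m}$, and we do not claim that either bound is the true value. We do not treat endpoints, and we do not know the best exponent in \eqref{global} for $\beta\neq\frac12,1$.
\end{remark}

\section{A pointwise bound and linear estimates}\label{sec:tools}

\subsection*{Separation of the highest frequency}
Separating the variables and then applying the Cauchy--Schwarz inequality is the idea behind the treatment of bilinear Bochner--Riesz means in \cite{JLV,JL,JS}. We need a version in which the oscillation of the coupling is used. For $M\geq1$ put
\[
\omega_M(\sigma)=(1+\sigma^2/M^2)^{-1}.
\]

\begin{lemma}\label{pointwise}
Let $\beta>0$, $\beta\neq1$ and $0<L\leq N$. Suppose that $\hat f_1$ is supported in $\{N/2\leq|\xi|\leq2N\}$ and that $\hat f_2,\dots,\hat f_m$ are supported in $\{|\xi|\leq2L\}$. Given $t>0$, let $M$ be the least power of two with $M\geq\max\{1,tN^{2\beta-2}L^2\}$. Then for every $x\in\R^n$,
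\begin{multline}\label{eq:pointwise}
|\T^\beta_t(f_1,\dots,f_m)(x)|^2\lesssim\int_\R|U^\beta_{t+\sigma N^{-2\beta}}f_1(x)|^2\omega_M(\sigma)^2\,d\sigma\\
\times\frac1M\int_\R\prod_{j=2}^m|U_{\tau L^{-2}}f_j(x)|^2\,\omega_M(\tau)^2\,d\tau .
\end{multline}
\end{lemma}

\begin{proof}
Set
\[
p=N^{-2\beta}|\xi_1|^{2\beta},\quad q=L^{-2}\sum_{j\geq2}|\xi_j|^2,\quad \delta=L^2/N^2,\quad\lambda=tN^{2\beta-2}L^2 .
\]
Then $t(\sum_j|\xi_j|^2)^\beta=t|\xi_1|^{2\beta}+\lambda\psi(p,q)$, where
\[
\psi(p,q)=\frac{(p^{1/\beta}+\delta q)^\beta-p}{\delta}=\beta q\int_0^1(p^{1/\beta}+\theta\delta q)^{\beta-1}\,d\theta .
\]
The point $(p,q)$ lies in the rectangle $[4^{-\beta},4^\beta]\times[0,4m]$. Fix a smooth function $\chi$ which equals $1$ there and is supported in a slightly larger rectangle. On the larger rectangle all derivatives of $\psi$ are bounded, uniformly in $0<\delta\leq1$, and
\[
|\partial_p\partial_q\psi|=|\beta-1|\,p^{1/\beta-1}(p^{1/\beta}+\delta q)^{\beta-2}\gtrsim1 .
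\]

Define the Schwartz function $k$ by
\[
e^{i\lambda\psi(p,q)}\chi(p,q)=\iint k(\sigma,\tau)e^{i(\sigma p+\tau q)}\,d\sigma\, d\tau.
\]
Inserting this in the definition of $\T^\beta_t$ gives
\begin{equation}\label{repr}
\T^\beta_t(f_1,\dots,f_m)(x)=\iint k(\sigma,\tau)\,U^\beta_{t+\sigma N^{-2\beta}}f_1(x)\prod_{j=2}^mU_{\tau L^{-2}}f_j(x)\,d\sigma\, d\tau .
\end{equation}
Let $\tilde k(\sigma,\tau)=k(\sigma,\tau)\omega_M(\sigma)^{-1}\omega_M(\tau)^{-1}$. Up to a constant, $\tilde k$ is the Fourier transform of
\[
(1-M^{-2}\partial_p^2)(1-M^{-2}\partial_q^2)\big(e^{i\lambda\psi}\chi\big)=e^{i\lambda\psi}\tilde\chi .
\]
Since $M\geq\max\{1,\lambda\}$, the amplitude $\tilde\chi$ has uniformly bounded derivatives. By H\"ormander's theorem on oscillatory integrals with nonvanishing mixed derivative~\cite{H}, the operator with kernel $e^{i\lambda\psi}\tilde\chi$ has norm $O((1+\lambda)^{-1/2})=O(M^{-1/2})$ on $L^2(\R)$. By Plancherel's theorem the same bound holds for the operator with kernel $\tilde k$. Now \eqref{eq:pointwise} follows from \eqref{repr}.
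\end{proof}

\subsection*{Known linear estimates}
We use Kato's smoothing estimate. If $\beta,N,r>0$ and $\hat f$ is supported in $\mathbb A_N$, then on every ball of radius $r$,
\begin{equation}\label{kato}
\int_{B(z,r)}\int_\R|U^\beta_{\sigma N^{-2\beta}}f(x)|^2\,d\sigma\, dx\lesssim rN\|f\|_2^2 .
\end{equation}
To see this, split $\mathbb A_N$ into sectors on each of which one coordinate of $\xi$ has a fixed sign and size comparable to $N$. Then apply Plancherel's theorem in time and in the other spatial variables.

The only deep input for the positive results is the fractal $L^2$ estimate below. For $\beta=1$ it is \cite[Corollary 1.7]{DZ} with $\alpha=n$. For phases with positive definite Hessian, which include $|\xi|^{2\beta}$ on $\mathbb A_1$ when $\beta>\frac12$, see \cite[Section 4]{CK1}, and also \cite{W}.

\begin{theorem}\cite{DZ,CK1}\label{DZ}
Let $n\geq1$, $\beta>\frac12$, $\epsilon>0$ and $R\geq1$. Let $X$ be a union of lattice unit cubes in $B(0,R)\subset\R^{n+1}$ such that every ball of radius $r\geq1$ contains at most $\Gamma r^n$ of these cubes. If $\hat f$ is supported in $\mathbb A_1$, then
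\[
\Big(\int_X|U^\beta_tf(x)|^2\,dx\,dt\Big)^{1/2}\lesssim\Gamma^{\frac1{n+1}}R^{s_n+\epsilon}\|f\|_2 .
\]
\end{theorem}

We also need a variant of Lee's time localisation lemma~\cite{L}. It is proved in the Appendix.

\begin{lemma}\label{localisation}
Let $\beta>0$ and $R,K\geq1$, and let $\nu$ be a positive measure on $[0,R]$ of mass at most $R$. For $I\subset\R$ put
\[
A_If(x)=\sup_{t\in I}\Big(\int|U^\beta_{t+\sigma}f(x)|^2\,d\nu(\sigma)\Big)^{1/2}.
\]
Suppose that $\|A_{[-R,R]}f\|_{L^2(B(0,R))}\leq K\|f\|_2$ whenever $\hat f$ is supported in $\{(2C_0)^{-1}\leq|\xi|\leq2C_0\}$. Then, whenever $\hat f$ is supported in $\mathbb A_1$,
\[
\|A_\R f\|_{L^2(B(0,R))}+\|A_{[0,R]}f\|_{L^2(\R^n)}\lesssim K\|f\|_2 .
\]
\end{lemma}

\subsection*{An averaged maximal function}
For $\hat f$ supported in $\mathbb A_N$, $M\geq1$ and $I\subset\R$, define
\[
\A^I_Mf(x)=\sup_{t\in I}\Big(\int_0^M|U^\beta_{t+\sigma N^{-2\beta}}f(x)|^2\,d\sigma\Big)^{1/2},\qquad \A_M=\A_M^\R .
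\]
The linear maximal estimate alone would bound this with a factor $M^{1/2}$. The next result has $M^{1/(n+1)}$ instead. Its proof follows the derivation of the maximal estimate in \cite[Section 2.1]{DZ}.

\begin{proposition}\label{averaged}
Let $\beta>\frac12$ and $N\geq1$, and let $\hat f$ be supported in $\mathbb A_N$. Then
\begin{align}
\|\A_Mf\|_{L^2(B)}&\lesssim N^{s_n+\epsilon}M^{\frac1{n+1}}\|f\|_2, &&1\leq M\leq N,\label{avloc}\\
\|\A^{[0,1]}_Mf\|_{L^2(\R^n)}&\lesssim N^{2\beta s_n+\epsilon}M^{\frac1{n+1}}\|f\|_2, &&1\leq M\leq N^{2\beta}.\label{avglob}
\end{align}
\end{proposition}

\begin{proof}
Rescale to frequency one and apply Lemma~\ref{localisation} with $\nu$ equal to Lebesgue measure on $[0,M]$. We take $R=N$ for \eqref{avloc} and $R=N^{2\beta}$ for \eqref{avglob}. It is then enough to prove that
\begin{equation}\label{avR}
\int_{B(0,R)}\sup_{|t|\leq R}\int_t^{t+M}|U^\beta_\sigma f(x)|^2\,d\sigma\,dx\lesssim R^{2s_n+\epsilon}M^{\frac2{n+1}}\|f\|_2^2
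\end{equation}
for $1\leq M\leq R$ and $\hat f$ supported in a fixed annulus. We may assume that $M$ is an integer.

Each interval $[t,t+M]$ is covered by two intervals of the form $J=[kM,(k+1)M]$, $k\in\Z$. If $Q\subset\R^n$ is a lattice unit cube, the Sobolev embedding gives
\[
\sup_{x\in Q}\int_J|U^\beta_\sigma f(x)|^2\,d\sigma\lesssim\sum_{|\alpha|\leq n}\int_{Q\times J}|U^\beta_\sigma\partial^\alpha f(x)|^2\,dx\,d\sigma .
\]
Fix $\alpha$. For each $Q$ meeting $B(0,R)$ let $J_Q$ be an interval $J$ meeting $[-R,2R]$ for which the last integral is largest. The set $X=\bigcup_QQ\times J_Q$ lies in a ball of radius $O(R)$ and has $M$ unit cubes above each $Q$. Hence it satisfies the hypothesis of Theorem~\ref{DZ} with $\Gamma\lesssim M$. Since $\|\partial^\alpha f\|_2\lesssim\|f\|_2$, we obtain \eqref{avR}.
\end{proof}

Put
\[
\Lambda(N)=\begin{cases}N^{s_n+\epsilon}&\text{if }N\geq1,\\ N^{1/4}&\text{if }0<N<1,\end{cases}
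\qquad U_*f=\sup_{\tau\in\R}|U_\tau f| .
\]
If $\hat f$ is supported in $\mathbb A_N$, then
\begin{equation}\label{linmax}
\|U_*f\|_{L^2(B)}\lesssim\Lambda(N)\|f\|_2 .
\end{equation}
For $N<1$ this follows from $U_*f\leq\|\hat f\|_1\lesssim N^{n/2}\|f\|_2$. For $N\geq1$ it is the theorem of \cite{C,DGL,DZ}. It also follows from \eqref{avloc} with $\beta=M=1$, because $U_*f\lesssim\A_1f+\A_1(N^{-2}\Delta f)$ by the Sobolev embedding in time.

\section{Proof of Theorem~\ref{main} for \texorpdfstring{$n\geq2$}{n>1} and of Theorem~\ref{thm:global}}\label{sec:proof}

\subsection*{Reduction to dyadic frequencies}
This step is valid for all $n\geq1$. Write $\T_*=\sup_{t>0}|\T^\beta_t(f_1,\dots,f_m)|$. We claim that
\begin{equation}\label{dyadic}
\|\T_*\|_{L^{2/m}(B)}\lesssim\prod_{j=1}^m\Lambda(N_j)\|f_j\|_2
\end{equation}
whenever $N_j\in2^\Z$ and $\hat f_j$ is supported in $\{N_j/2\leq|\xi|\leq2N_j\}$.

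Assume this for the moment, and let $f=\sum_{N\in2^\Z}P_Nf$ be a Littlewood--Paley decomposition. If $s>s_n+\epsilon$, then
\[
\sum_N\big(\Lambda(N)\|P_Nf\|_2\big)^{2/m}\lesssim\|f\|_{H^s}^{2/m}.
\]
Since $\|\cdot\|_{2/m}^{2/m}$ is subadditive, the maximal inequality of Theorem~\ref{main} follows.

For Schwartz data, $t\mapsto\T_t^\beta(f_1,\dots,f_m)(x)$ is continuous on $[0,1]$ and equals $\prod_jf_j(x)$ at $t=0$. Given $f_j\in H^s$, approximate each of them in $H^s$ by Schwartz functions. By multilinearity and \eqref{local}, the corresponding evolutions form a Cauchy sequence in $L^{2/m}(B;C[0,1])$ for every unit ball $B$. For a.e.\ $x$ the limit is therefore continuous in $t$ and equals $\prod_jf_j(x)$ at $t=0$. This is the convergence statement.

It remains to prove \eqref{dyadic}. If $\beta=1$, then $\T_*\leq\prod_jU_*f_j$, and \eqref{linmax} applies. So let $\beta\neq1$. By symmetry we may assume that $N_1\geq N_2\geq\dots\geq N_m$, and we write
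\[
N=N_1,\qquad L=N_2,\qquad L_+=\max\{1,L\}.
\]
If $N<1$, then \eqref{dyadic} follows from $\T_*\leq\prod_j\|\hat f_j\|_1$. From now on $N\geq1$.

\subsection*{Proof of \eqref{dyadic} for $n\geq2$}
Let $v(x,\tau)=U_{\tau L^{-2}}f_2(x)$. Cutting the $\sigma$-integral in \eqref{eq:pointwise} into intervals of length $M$, we get
\begin{equation}\label{step1}
|\T^\beta_t(f_1,\dots,f_m)|^2\lesssim(\A_Mf_1)^2\cdot\frac1M\int_\R|v(\cdot,\tau)|^2\omega_M(\tau)^2\,d\tau\cdot\prod_{j\geq3}(U_*f_j)^2 .
\end{equation}
Here $M\geq1$ is a power of two which depends on $t$, and it may be arbitrarily large. We consider two cases.

If $M<L_+$, we use $\A_Mf_1\leq\A_{L_+}f_1$. If $M\geq L_+$, then an interval of length $M$ is a union of $M/L_+$ intervals of length $L_+$, and so
\[
M^{-1}(\A_Mf_1)^2\leq L_+^{-1}(\A_{L_+}f_1)^2 .
\]
In the second case we also use $\omega_M\leq1$. Define
\[
S(x)^2=\sum_{\substack{1\leq M<L_+\\ M\text{ dyadic}}}\frac1M\int_\R|v(x,\tau)|^2\omega_M(\tau)^2\,d\tau+\frac1{L_+}\int_\R|v(x,\tau)|^2\,d\tau .
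\]
In both cases \eqref{step1} leads to a bound which is independent of $t$, namely
\begin{equation}\label{factor}
\T_*\lesssim\A_{L_+}f_1\cdot S\cdot\prod_{j\geq3}U_*f_j .
\end{equation}

By conservation of the $L^2$ norm, each term of the sum defining $S^2$ has integral $O(\|f_2\|_2^2)$. By \eqref{kato}, the integral of the last term over $B$ is $O(LL_+^{-1}\|f_2\|_2^2)$. Hence
\begin{equation}\label{S}
\|S\|_{L^2(B)}\lesssim\min\{1,L^{1/2}\}\,L_+^{\epsilon}\,\|f_2\|_2 .
\end{equation}
Now H\"older's inequality, together with \eqref{avloc}, \eqref{linmax} and \eqref{S}, gives
\[
\|\T_*\|_{L^{2/m}(B)}\lesssim N^{s_n+\epsilon}\,L_+^{\frac1{n+1}+\epsilon}\min\{1,L^{1/2}\}\prod_{j\geq3}\Lambda(N_j)\prod_{j=1}^m\|f_j\|_2 .
\]
For $n\geq2$ we have $\frac1{n+1}\leq s_n$, so this implies \eqref{dyadic}. \qed

\subsection*{Proof of Theorem~\ref{thm:global}}
We use an inhomogeneous Littlewood--Paley decomposition. When both inputs have bounded frequency, the required bound follows from Lemma~\ref{pointwise} after a further dyadic decomposition; we return to this at the end. By symmetry, the main case is that $\hat f$ is supported in $\{N/2\leq|\xi|\leq2N\}$ and $\hat g$ in $\{|\xi|\leq2L\}$, where $1\leq L\leq N$.

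Put $M_0=\max\{1,N^{2\beta-2}L^2\}$, so that $M_0\leq N^{2\beta}$. For $0<t<1$ the number $M$ in Lemma~\ref{pointwise} is at most $2M_0$. Therefore $\sup_{0<t<1}|\T^\beta_t(f,g)|\lesssim FG$, where
\begin{align*}
F^2&=\sum_{k\in\Z}(1+k^2)^{-2}\big(\A^{[0,1]}_{M_0}U^\beta_{kM_0N^{-2\beta}}f\big)^2,\\
G^2&=\sum_{\substack{1\leq M\leq2M_0\\ M\text{ dyadic}}}\frac1M\int_\R|U_{\tau L^{-2}}g|^2\omega_M(\tau)^2\,d\tau .
\end{align*}
Clearly $\|G\|_2\lesssim N^\epsilon\|g\|_2$. For every $\beta>0$ we have
\[
(\A_{M_0}^{[0,1]}f)^2\leq\int_0^{2N^{2\beta}}|U^\beta_{\sigma N^{-2\beta}}f|^2\,d\sigma,
\]
and hence $\|F\|_2\lesssim N^\beta\|f\|_2$. Summation over $L\leq N$ and over $N$ gives case (1).

If $\frac12<\beta<1$, then $M_0\leq L^{2\beta}$, and \eqref{avglob} yields
\[
\|F\|_2\lesssim N^{\frac{\beta n}{n+1}+\epsilon}L^{\frac{2\beta}{n+1}}\|f\|_2 .
\]
Since $2\leq n$, this gives case (2).

Finally, suppose that both $\hat f$ and $\hat g$ are supported in $\{|\xi|\leq2\}$. By the Littlewood--Paley decomposition and symmetry, it suffices to treat the sum over dyadic $N\leq2$ of terms in which one input is $P_Nf$ and the other is a smooth truncation $g_N$ of $g$ to $\{|\xi|\leq2N\}$. Replace $\T^\beta_t$ by $\T^\beta_t-\T^\beta_0$. This is allowed because $\T^\beta_0(f,g)=fg\in L^1$. We have
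\[
\sup_{0<t<1}|(\T^\beta_t-\T^\beta_0)(P_Nf,g_N)|\leq\int_0^1|\partial_t\T^\beta_t(P_Nf,g_N)|\,dt.
\]
The symbol of $\partial_t\T^\beta_t$ on the relevant set is $N^{2\beta}$ times a bump function at scale $N$, uniformly in $t$. Its kernel therefore has $L^1(\R^{2n})$ norm $O(N^{2\beta})$. So the $L^1$ norm of the last display is $O(N^{2\beta}\|f\|_2\|g\|_2)$, which is summable over $N\leq 2$.

The sharpness for $\beta=\frac12$ is shown in Section~\ref{sec:nec}. \qed

\section{Proof of Theorem~\ref{main} for \texorpdfstring{$n=1$}{n=1}}\label{sec:dim1}

We prove \eqref{dyadic} with $s_1=\frac14$, keeping the notation of Section~\ref{sec:proof}.

\subsection*{Case I: $L>N/8$}
The bounds \eqref{factor} and \eqref{S} hold in every dimension. By \eqref{kato},
\[
\|\A_{L_+}f_1\|_{L^2(B)}\lesssim N^{1/2}\|f_1\|_2 .
\]
Since $N^{1/2}\lesssim(NL)^{1/4}$ in this case, \eqref{dyadic} follows as before.

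\subsection*{Case II: $L\leq N/8$}
After splitting $f_1$ and reflecting, we may assume that $\hat f_1$ is supported in $[N/2,2N]$. We may also assume that no $f_j$ is zero. Write
\[
a=2\beta,\qquad T(x,t)=\T^\beta_t(f_1,\dots,f_m)(x),\quad t\in\R .
\]
The space-time spectrum of $T$ is close to the curve carrying the linear solutions. We use this to pass from an $L^2$ bound for $T$ to a maximal bound, in the spirit of the transference principle for $X^{s,b}$ spaces.

We need the estimate of Kenig, Ponce and Vega~\cite{KPV}. If $\beta>\frac12$, $N'>0$ and $\hat g$ is supported in $\mathbb A_{N'}\subset\R$, then
\begin{equation}\label{kpv}
\Big\|\sup_{t\in\R}|U^\beta_tg|\Big\|_{L^4(\R)}\lesssim (N')^{1/4}\|g\|_2 .
\end{equation}

\subsubsection*{A weight}
Let $\rho(z)=L(1+L|z|)^{-2}$. For $j\geq3$ put $w_j=\rho*U_*f_j$, and let $w=\prod_{j\geq3}w_j$, with $w=1$ if $m=2$. Since $\hat f_j$ is supported in $[-2L,2L]$, we have $U_*f_j\lesssim w_j$. Moreover,
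\begin{equation}\label{weight}
w(y)\leq(1+L|x-y|)^{2m}w(x),\qquad \|w_j\|_4\lesssim N_j^{1/4}\|f_j\|_2,
\end{equation}
where the second bound comes from \eqref{kpv}.

\subsubsection*{An $L^2$ bound}
Fix $y\in\R$. Let $\mu_y(P)\,dP$ be the image of the measure $\prod_j\hat f_j(\xi_j)e^{2\pi iy\xi_j}\,d\xi_j$ under the map $P=\sum_j\xi_j^2$. The density $\mu_y$ is bounded and is supported where $P$ is comparable to $N^2$. We have
\[
T(y,t)=\int e^{itP^\beta}\mu_y(P)\,dP,\qquad\prod_jU_\tau f_j(y)=\int e^{i\tau P}\mu_y(P)\,dP .
\]
Two applications of Plancherel's theorem give
\begin{align*}
\int_\R|T(y,t)|^2\,dt&\lesssim N^{2-a}\int_\R\prod_j|U_\tau f_j(y)|^2\,d\tau\\
&\lesssim N^{2-a}w(y)^2\int_\R|U_\tau f_1(y)\,U_\tau f_2(y)|^2\,d\tau .
\end{align*}
On the support of $\hat f_1\otimes\hat f_2$ the map $(\xi_1,\xi_2)\mapsto(\xi_1+\xi_2,\xi_1^2+\xi_2^2)$ is injective, with Jacobian $2|\xi_1-\xi_2|\geq N/2$. By Plancherel's theorem in $(y,\tau)$ we conclude that
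\begin{equation}\label{L2}
\iint|T(y,t)|^2\,w(y)^{-2}\,dt\,dy\lesssim N^{1-a}\|f_1\|_2^2\|f_2\|_2^2 .
\end{equation}

\subsubsection*{Passage to the maximal function}
Let $h(t)=\int e^{it\vartheta}H(\vartheta)\,d\vartheta$, where $H$ is supported on positive $\vartheta$ comparable to $N^a$. For $z\in\R$ put
\[
E_zh(t)=\int e^{it\vartheta}e^{2\pi iz\vartheta^{1/a}}H(\vartheta)\,d\vartheta .
\]
The substitution $\vartheta=\xi^a$ shows that $E_zh(t)=U^\beta_tg(z)$, where $\hat g$ is supported in $\mathbb A_N$ and $\|g\|_2^2\lesssim N^{a-1}\|h\|_2^2$. Apply this to $h=T(y,\cdot)$, and set
\[
G(y,z)=\sup_{t\in\R}|E_z[T(y,\cdot)](t)| .
\]
Then \eqref{kpv} gives
\begin{equation}\label{G}
\|G(y,\cdot)\|_4^2\lesssim N^{a-\frac12}\int_\R|T(y,t)|^2\,dt .
\end{equation}

The function $T$ is a superposition of waves $e^{2\pi ix\zeta}e^{it\vartheta}$ with $\zeta=\sum_j\xi_j$ and $\vartheta^{1/a}=(\sum_j\xi_j^2)^{1/2}$. Both of these numbers are within $2mL$ of $\xi_1$, so $|\zeta-\vartheta^{1/a}|\leq4mL$. Fix a Schwartz function $\kappa$ with $\hat\kappa=1$ on $[-4m,4m]$. Checking on each wave, we find that
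\[
T(x,t)=\int_\R L\kappa(L(x-y))\,E_{x-y}[T(y,\cdot)](t)\,dy .
\]
By the rapid decay of $\kappa$ and \eqref{weight},
\[
\frac{\T_*(x)}{w(x)}\lesssim\int_\R\rho(x-y)\frac{G(y,x-y)}{w(y)}\,dy .
\]
Note that $\|\rho\|_1\lesssim1$ and $\|\rho\|_2\lesssim L^{1/2}$. Using the Cauchy--Schwarz inequality twice, and then \eqref{G} and \eqref{L2}, we obtain
\begin{align*}
\int_\R\frac{\T_*(x)^2}{w(x)^2}\,dx&\lesssim\iint\rho(z)\,G(y,z)^2\,w(y)^{-2}\,dz\,dy\\
&\lesssim L^{1/2}\int_\R\|G(y,\cdot)\|_4^2\,w(y)^{-2}\,dy\\
&\lesssim(NL)^{1/2}\|f_1\|_2^2\|f_2\|_2^2 .
\end{align*}
Finally, H\"older's inequality on $B$ and \eqref{weight} give
\[
\|\T_*\|_{L^{2/m}(B)}\lesssim\|\T_*/w\|_2\prod_{j\geq3}\|w_j\|_4\lesssim\prod_{j=1}^mN_j^{1/4}\|f_j\|_2 .
\]
This proves \eqref{dyadic} and completes the proof of Theorem~\ref{main}. \qed

\section{Necessary conditions: Proof of Proposition~\ref{prop:nec}}\label{sec:nec}

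Let $B=B(0,1)$ and $a=2\beta$, and assume \eqref{local}.

\subsection*{The condition $s\geq\frac14$}
We adapt the example of Dahlberg and Kenig~\cite{DK}. Let $\chi\geq0$ be a nonzero smooth function supported in the unit ball of $\R^n$, and write $\xi=(\xi^{(1)},\xi')$. For large $N$ put
\[
\hat f_1(\xi)=\chi\big(N^{-1/2}(\xi^{(1)}-N),\xi'\big),\qquad\hat f_2=\dots=\hat f_m=\chi .
\]
On the support of the integrand defining $\T^\beta_t$,
\[
\Big(\sum_j|\xi_j|^2\Big)^\beta=N^a+aN^{a-1}(\xi_1^{(1)}-N)+O(N^{a-1}).
\]
Let $|x|\leq c$ and $x^{(1)}<0$, where $c$ is a small constant. Choose $t=-2\pi x^{(1)}/(aN^{a-1})$, which lies in $(0,1)$. Then the total phase differs by $O(c)$ from a quantity independent of the frequencies. Hence $|\T^\beta_t(f_1,\dots,f_m)(x)|\gtrsim N^{1/2}$. Since $\|f_1\|_{H^s}\lesssim N^{s+1/4}$, we must have $s\geq\frac14$.

For the last assertion of Theorem~\ref{thm:global}, let $\beta=\frac12$ and take instead
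\[
\hat f(\xi)=\chi(N^{-1}\xi^{(1)}-2,\xi'),\qquad \hat g=\chi .
\]
Then $(|\xi|^2+|\eta|^2)^{1/2}=\xi^{(1)}+O(N^{-1})$ on the support. With $x$ as above and $t=-2\pi x^{(1)}$ we get $|\T^{1/2}_t(f,g)(x)|\gtrsim N$, while $\|f\|_{H^s}\lesssim N^{s+1/2}$. Thus \eqref{global} forces $s\geq\frac12$.

\subsection*{The condition $s\geq s_n-\frac1{2m}$}
We may assume that $n\geq2$. We use Bourgain's theorem in the following form, see also~\cite{P}.

\begin{theorem}\cite{B}\label{bourgain}
Let $n\geq2$ and $s'<s_n$. There are $N_k\to\infty$ and functions $f_k$, with $\|f_k\|_2=1$ and $\hat f_k$ supported in $\mathbb A_{N_k}$, such that
\[
N_k^{-s'}\Big\|\sup_{0<\tau<1}|U_\tau f_k|\Big\|_{L^1(B)}\to\infty .
\]
\end{theorem}

The idea is to recover the $m$-th power of the classical evolution from $\T^\beta_t$. Let $N$ be large, let $\hat f$ be supported in $\{(2C_0)^{-1}N\leq|\xi|\leq2C_0N\}$, and let $N^{-1}\leq\tau\leq3N^{-1}$. The variable $u=N^{-a}(\sum_j|\xi_j|^2)^\beta$ then stays in a fixed compact subset of $(0,\infty)$. Choose $\chi_0\in C_c^\infty(0,\infty)$ equal to $1$ on this set. With $\lambda=\tau N^2\in[N,3N]$, write
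\[
e^{i\lambda u^{1/\beta}}\chi_0(u)=\int_\R k_\lambda(\sigma)e^{i\sigma u}\,d\sigma .
\]
Since $\lambda u^{1/\beta}=\tau\sum_j|\xi_j|^2$, this gives
\begin{equation}\label{subord}
(U_\tau f(x))^m=\int_\R k_\lambda(\sigma)\,\T^\beta_{\sigma N^{-a}}(f,\dots,f)(x)\,d\sigma .
\end{equation}

Integration by parts shows that there are constants $0<c_1<c_2$ such that
\[
|k_\lambda(\sigma)|\lesssim_A(N+|\sigma|)^{-A}\quad\text{for }\sigma\notin[c_1N,c_2N]\text{ and every }A .
\]
Also $\|k_\lambda\|_2\lesssim1$, so $\int_{c_1N}^{c_2N}|k_\lambda|\lesssim N^{1/2}$. As $a>1$, we have $0<\sigma N^{-a}<1$ for $\sigma\in[c_1N,c_2N]$. For the other values of $\sigma$ we use
\[
|\T^\beta_t(f,\dots,f)|\leq\|\hat f\|_1^m\lesssim N^{mn/2}\|f\|_2^m .
\]
Thus \eqref{subord} implies
\[
\sup_{N^{-1}\leq\tau\leq3N^{-1}}|U_\tau f|^m\lesssim N^{1/2}\sup_{0<t<1}|\T^\beta_t(f,\dots,f)|+\|f\|_2^m .
\]
Take $L^{2/m}(B)$ norms and apply \eqref{local}. Since we already know that $s>0$, we get
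\[
\Big\|\sup_{N^{-1}\leq\tau\leq3N^{-1}}|U_\tau f|\Big\|_{L^2(B)}\lesssim N^{s+\frac1{2m}}\|f\|_2 .
\]

After a translation in time and a rescaling, this is the hypothesis of Lemma~\ref{localisation} for the classical group, with $R=N$ and $\nu$ the unit mass at $0$. Consequently,
\[
\|U_*f\|_{L^2(B)}\lesssim N^{s+\frac1{2m}}\|f\|_2
\]
whenever $\hat f$ is supported in $\mathbb A_N$. By density this extends to all such $f\in L^2$. Theorem~\ref{bourgain} now gives $s+\frac1{2m}\geq s_n$. \qed

\section*{Appendix: Proof of Lemma~\ref{localisation}}

Let $\Pi$ be a Fourier multiplier whose symbol is smooth, equals $1$ on $\mathbb A_1$, and is supported in the larger annulus of the hypothesis. By integration by parts there is $C_1\geq1$ such that, for $|\sigma|\leq2R$, the kernel of $U^\beta_\sigma\Pi$ is $O_A(|z|^{-A})$ on $\{|z|\geq C_1R\}$, for every $A$.

Let $\hat f$ be supported in $\mathbb A_1$, and write
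\[
f=\Pi(f\mathbf 1_{B(0,2C_1R)})+\Pi(f\mathbf 1_{\R^n\setminus B(0,2C_1R)}).
\]
We apply the hypothesis to the first term. For the second term, the kernel bound and the Cauchy--Schwarz inequality show that, for $|x|\leq R$ and $|\sigma|\leq2R$, the square of the modulus of its evolution is at most a constant times
\[
R^{n-A}\int_{|y|\geq2C_1R}|f(y)|^2|y|^{-A}\,dy .
\]
The mass of $\nu$ is at most $R$. Taking $A$ large, we obtain
\begin{equation}\tag{A.1}\label{A1}
\int_{B(0,R)}(A_{[-R,R]}f)^2\lesssim K^2\int_{\R^n}|f(y)|^2\Big(1+\frac{|y|}R\Big)^{-n-1}dy .
\end{equation}
Translating \eqref{A1} and summing over a boundedly overlapping cover of $\R^n$ by balls of radius $R$ proves the bound for $\|A_{[0,R]}f\|_{L^2(\R^n)}$.

For the other bound let $I_k=[kR,(k+1)R]$, $k\in\Z$. For every $t'\in I_k$ we have $A_{I_k}f\leq A_{[-R,R]}(U^\beta_{t'}f)$. Apply \eqref{A1} to $U^\beta_{t'}f$, average over $t'\in I_k$ and sum over $k$. This gives
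\[
\int_{B(0,R)}(A_\R f)^2\lesssim\frac{K^2}R\int_{\R^n}\int_\R|U^\beta_{t'}f(y)|^2\Big(1+\frac{|y|}R\Big)^{-n-1}dt'\,dy .
\]
By \eqref{kato} on the balls $B(0,2^jR)$, $j\geq0$, the right hand side is at most a constant times $K^2\sum_j2^{-jn}\|f\|_2^2$. The lemma follows. \qed

\end{document}
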